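\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Po}{\mathcal P}
\newcommand{\Qo}{\mathcal Q}
\newcommand{\PP}{\mathsf{PP}^{[\ell]}}
\newcommand{\dd}{\mathsf{ddeg}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\uu}{\mathsf u}
\newcommand{\vv}{\mathsf v}
\newcommand{\w}{\mathsf w}
\newcommand{\nn}{\mathfrak n}
\newcommand{\id}[1]{\langle #1\rangle}

\title{Doppelg\"angers: Potentials, Rowmotion, and Down-Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

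\begin{abstract}
Hamaker, Patrias, Pechenik, and Williams exhibited pairs of posets with equal order polynomials, each arising from a Richardson variety that is rationally equivalent to a Schubert variety in a minuscule flag variety. For every such rational equivalence, we construct a piecewise-linear bijection of plane partitions that commutes with rowmotion, preserves the total down-degree of each orbit, and lifts to noncommuting variables. We also show that down-degree is equidistributed. This proves Hopkins's conjectures comparing minuscule doppelg\"angers, the conjecture of Reiner, Tenner, and Yong on the shifted trapezoid, and, over division rings of characteristic zero, the periodicity conjecture of Grinberg and Roby for the trapezoid. The main new fact is that rowmotion can be recovered, without coordinates, from one noncommutative Laurent polynomial.
\end{abstract}

\maketitle

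\section{Introduction}

\subsection{Doppelg\"angers}
Let $\Po$ be a finite poset, and form $\widehat\Po$ by adjoining a least element $\hat0$ and a greatest element $\hat1$. A \emph{plane partition of height $\ell$} is a weakly order-preserving map $T:\Po\to\{0,\dots,\ell\}$, extended by $T(\hat0)=0$ and $T(\hat1)=\ell$. The set of these is $\PP(\Po)$. Following \cite{HPPW}, two posets are \emph{doppelg\"angers} if these sets are equinumerous for all $\ell$.

\emph{Rowmotion} \cite{EP} is the permutation $\rho:T\mapsto T'$ of $\PP(\Po)$ computed from top to bottom by
\[T'(v)=\max_{u\lessdot v}T(u)+\min_{w\gtrdot v}T'(w)-T(v).\]
The \emph{down-degree} of $T$ is $\dd(T)=\sum_{v\in\Po}\big(\min_{w\gtrdot v}T(w)-T(v)\big)$. When $\ell=1$, it counts the maximal elements of the order ideal $T^{-1}(0)$.

\begin{example}\label{ex}
The $2\times2$ square and the shifted shape $(3,1)$ are doppelg\"angers. For $\ell=1$, each has rowmotion orbits of sizes $2$ and $4$. Along the larger orbit, the down-degrees are $0,1,2,1$ for the square and $0,1,1,2$ for the shifted shape. A bijection commuting with rowmotion can therefore preserve the orbit sums of $\dd$, but not $\dd$ itself.
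\end{example}

\subsection{Minuscule Doppelg\"angers}
Let $\Lambda$ be the poset of a minuscule flag variety. An order ideal $\w\subseteq\Lambda$ indexes a Schubert variety $X_\w$ of codimension $|\w|$ and an opposite Schubert variety $X^\w$ of dimension $|\w|$.

\begin{definition}
If the Richardson variety $X_\uu\cap X^\vv$ is rationally equivalent to $X^\w$, we call $(\Po,\Qo)=(\vv/\uu,\w)$ a \emph{minuscule pair}.
\end{definition}

Z.~Hamaker, R.~Patrias, O.~Pechenik, and N.~Williams showed that minuscule pairs are doppelg\"angers. Their main theorem \cite[Theorem 1.3]{HPPW} gives $K$-theoretic jeu-de-taquin bijections for three kinds of pairs, labeled (B), (H), and (I). Case (B) is R.~Proctor's identity between the rectangle and the shifted trapezoid \cite{Pro83}. We prove the following.

\begin{theorem}\label{main}
Let $(\Po,\Qo)$ be any minuscule pair, with either poset possibly replaced by its dual, and let $\ell\ge0$.
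\begin{enumerate}
\item There is an explicit piecewise-linear bijection $\PP(\Po)\to\PP(\Qo)$ that commutes with rowmotion and preserves the sum of $\dd$ over each orbit.
\item This bijection is the tropicalization of a subtraction-free birational map in noncommuting variables, which intertwines noncommutative rowmotion on $\Po$ and on $\Qo$.
\item $\sum_{T\in\PP(\Po)}q^{\dd(T)}=\sum_{T\in\PP(\Qo)}q^{\dd(T)}$.
\end{enumerate}
\end{theorem}

By Example~\ref{ex}, no single bijection can establish both (1) and (3). Our proof of (3) is type-uniform but not bijective. For (1) and (2) we list the pairs.

The \emph{core} of a poset is what remains after deleting every element that is comparable to all the others. For $1\le m\le p\le N$, define subposets of $\mathbb Z^2$ by
\begin{align*}
R_{p,m,N}&=\{(i,j):1\le i\le p,\ \max(i,m)\le j\le N\},\\
T_{p,m,N}&=\{(i,j):1\le i\le p,\ i\le j\le N,\ i+j\le N+p-m+1\}.
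\end{align*}
Let $H$ be the $15$-element poset with cover relations $t_1\lessdot t_2\lessdot t_3\lessdot t_4\lessdot a_1,a_2$ and
\[\begin{gathered}
a_1,a_2\lessdot b_1,\quad a_2\lessdot b_2,\qquad b_1\lessdot c_1,\quad b_1,b_2\lessdot c_2,\qquad c_1\lessdot d_1,\quad c_1,c_2\lessdot d_2,\\
d_1\lessdot e_1,\quad d_1,d_2\lessdot e_2,\quad d_2\lessdot e_3.
\end{gathered}\]
This is the dual of the root poset of type $H_3$.

\begin{theorem}\label{class}
Every minuscule pair $(\Po,\Qo)$ satisfies one of the following.
\begin{enumerate}
\item[(O)] $\Po$ and $\Qo$ have the same size, and their cores are isomorphic or dual.
\item[(B)] $\Po$ or its dual is $R_{p,m,N}$, and $\Qo=T_{p,m,N}$, where $p+m-1\le N$.
\item[(H)] $\Po$ is the shifted staircase $R_{5,1,5}$, and $\Qo=H$.
\end{enumerate}
All the pairs in \textup{(B)} and \textup{(H)} occur.
\end{theorem}

The pairs (I) of \cite{HPPW} fall under (O). Their pairs (B) are the case $m=p$ of ours: $R_{k,k,n-1}$ is the $k\times(n-k)$ rectangle and $T_{k,k,n-1}$ is the shifted trapezoid $(n-1,n-3,\dots,n-2k+1)$. For $m<p$ the rectangle has a staircase cut from one corner. The classical types in Theorem~\ref{class} come from known results on skew Schur functions \cite{vW,Sal}.

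\begin{remark}
S.~Hopkins \cite[\S\S3--4]{Hop} conjectured for the pairs of \cite{HPPW} that the down-degree generating functions agree, that set-valued plane partitions are equinumerous, and that rowmotion orbits can be matched preserving size and down-degree sum. All of this follows from Theorem~\ref{main}; see Section~\ref{sec:conseq}.

Q.~Dao, J.~Wellman, C.~Yost-Wolff, and S.~Zhang \cite{DWYZ} showed that the bijections of \cite{HPPW} commute with rowmotion when $\ell=1$, and obtained partial results on down-degrees. The closest earlier result is due to J.~Johnson and R.~Liu \cite{JL}, who constructed a rowmotion-equivariant birational map from the rectangle to the trapezoid in commuting variables. For that pair, the new content of (1) and (2) is the down-degree statement and the noncommutative lift. Our Section~\ref{sec:shift} and Proposition~\ref{B} adapt their construction.
\end{remark}

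\begin{remark}
For the rectangle and trapezoid, (3) is equivalent to an identity in law for geometric last passage percolation. Its analogue for the log-gamma polymer is a theorem of G.~Barraquand and S.~Wang \cite{BW}, proved by other methods.
\end{remark}

\section{Philosophy and Outline}
Our approach rests on one principle:
\begin{quote}
A change of noncommuting variables that preserves the potential of a poset automatically respects rowmotion.
\end{quote}
In commuting variables, critical points of the potential give fixed points of rowmotion; see P.~Galashin and P.~Pylyavskyy \cite{GP}. We evaluate the potential on $2\times2$ triangular matrices instead, as in noncommutative function theory \cite{KV}, and take a cyclic derivative in the spirit of \cite{RSS}. The critical locus then turns out to be the entire graph of rowmotion.

After the background in Section~\ref{sec:back}, we prove the principle in Section~\ref{sec:frame}. Section~\ref{sec:shift} supplies changes of variables, and Section~\ref{sec:app} applies them to (O), (B), and (H). Section~\ref{sec:class} proves Theorem~\ref{class}, which completes (1) and (2). We prove (3) in Section~\ref{sec:ddeg}, draw consequences in Section~\ref{sec:conseq}, and list open problems in Section~\ref{sec:future}.

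\section{Background}\label{sec:back}

\subsection{Cones and Mutations}
A \emph{cone} is a nonempty set $\Pi$ of units in a ring $R$, closed under addition, multiplication, and inversion, together with an element $\tau\in\Pi$ that is central in $R$. The positive elements of an ordered division ring form a cone, with $\tau=1$ for instance. An \emph{expression} is built from variables, $1$, and $\tau$ using these three operations.

A \emph{mutation} replaces one variable $t$ by $At^{\pm1}B$, where $A$ and $B$ are expressions in the other variables. Its inverse is again a mutation. An \emph{equivalence} from an expression $W$ to an expression $W'$ is a composite $\varphi$ of mutations and renamings of variables such that $W'\circ\varphi=W$ in every cone.

\subsection{Potentials and Rowmotion}
For $y\in\Pi^\Po$, put $y_{\hat0}=1$ and $y_{\hat1}=\tau$. The \emph{potential} of $\Po$ is
\[W_\Po(y)=\sum_{u\lessdot v\text{ in }\widehat\Po}y_uy_v^{-1}.\]
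We write $\Po\approx\Qo$ if there is an equivalence from $W_\Po$ to $W_\Qo$. \emph{Noncommutative rowmotion} \cite{GR} is the map $\rho:y\mapsto y'$ given by
\begin{equation}\label{row}
y'_v=\Big(\sum_{u\lessdot v}y_u\Big)\,y_v^{-1}\Big(\sum_{w\gtrdot v}(y'_w)^{-1}\Big)^{-1}.
\end{equation}

The coordinates $x_v=y_v(\sum_{u\lessdot v}y_u)^{-1}$ are obtained by mutating from top to bottom. A \emph{path} is a saturated chain $\gamma=(v_1\lessdot\dots\lessdot v_k)$, and its weight is $x(\gamma)=x_{v_k}\cdots x_{v_1}$. If $Z_\Po$ is the total weight of the maximal chains of $\Po$, then
\begin{equation}\label{chain}
W_\Po=\sum_{v\in\Po}x_v^{-1}+\tau^{-1}Z_\Po.
\end{equation}
For polynomials $Z,Z'$, we write $Z\sim Z'$ if the corresponding expressions \eqref{chain} are equivalent.

In commuting variables, set $D_\Po(y)=\prod_v x_v$. Tropicalization sends $+,\cdot,1,\tau$ to $\max,+,0,\ell$, and it respects identities between expressions on $\mathbb R_{>0}$. It turns \eqref{row} into rowmotion on plane partitions, and $D_\Po$ into
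\begin{equation}\label{up}
\sum_{v\in\Po}\Big(T(v)-\max_{u\lessdot v}T(u)\Big)=\dd(\rho T).
\end{equation}

\subsection{Minuscule Pairs}
We use the following standard facts; see \cite{HPPW}. The class of $X_\uu\cap X^\vv$ is $\sum_\w c^\vv_{\uu,\w}[X^\w]$, summed over $|\w|=|\vv|-|\uu|$. The coefficient $c^\vv_{\uu,\w}$ is the number of points common to general translates of $X^\vv$, $X_\uu$, and $X_\w$. The poset $\Lambda$ has an antiautomorphism, and we write $\check\vv$ for the image of $\Lambda\setminus\vv$. Replacing $(\uu,\vv)$ by $(\check\vv,\check\uu)$ dualizes $\vv/\uu$ and keeps the class.

By \cite[Corollary 7.3]{HPPW}, the posets of a minuscule pair have equally many strictly order-preserving maps to each chain, so they are doppelg\"angers by reciprocity. Doppelg\"angers have the same size, the same number $e$ of linear extensions, and the same size $\hgt$ of a longest chain. Moreover, if one is graded then so is the other \cite[\S2.1]{Hop}.

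\section{A Noncommutative Framework for Doppelg\"angers}\label{sec:frame}

\begin{theorem}\label{frame}
Let $\Po$ and $\Qo$ be finite posets, and let $\varphi$ be an equivalence from $W_\Po$ to $W_\Qo$.
\begin{enumerate}
\item[(a)] In every cone, $\varphi\circ\rho=\rho\circ\varphi$.
\item[(b)] There is an expression $a$ such that $D_\Qo(\varphi y)/D_\Po(y)=a(y)/a(\rho y)$ on $\mathbb R_{>0}^\Po$.
\item[(c)] The tropicalization of $\varphi$ is a bijection $\PP(\Po)\to\PP(\Qo)$ that commutes with rowmotion and preserves orbit sums of $\dd$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\Pi\subset R$ be a cone and let $C$ be the center of $R$. The matrices
\[Y_v=\begin{pmatrix}y_v&\eta_v\\0&y'_v\end{pmatrix},\qquad y_v,y'_v\in\Pi,\quad \eta_v\in R\otimes_CR,\]
form a cone, with $\tau$ acting as a scalar. Define $c:R\otimes_CR\to R$ by $c(r\otimes s)=sr$. Call $(y,y')$ \emph{critical} for $W$ if $c$ kills the upper right entry of $W(Y)$ for every choice of $\eta$.

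The map $\varphi$ sends the tuples $Y$ with diagonals $(y,y')$ bijectively to those with diagonals $(\varphi y,\varphi y')$, and $W_\Qo(\varphi Y)=W_\Po(Y)$. So $(y,y')$ is critical for $W_\Po$ if and only if $(\varphi y,\varphi y')$ is critical for $W_\Qo$.

The upper right entry of $Y_uY_v^{-1}$ is $\eta_u(y'_v)^{-1}-y_uy_v^{-1}\eta_v(y'_v)^{-1}$. Hence $\eta_v=r\otimes s$ contributes $sE_vr$ to the image under $c$, where
\[E_v=E_v^\Po(y,y')=\sum_{w\gtrdot v}(y'_w)^{-1}-(y'_v)^{-1}\Big(\sum_{u\lessdot v}y_u\Big)y_v^{-1}.\]
The equation $E_v=0$ is \eqref{row}. Thus $(y,y')$ is critical exactly when $y'=\rho y$, and (a) follows.

(b) Take $R=\mathbb R$. The upper right entries of $\varphi Y$ are $J(y,y')\eta$ for a square matrix $J$, and so
\begin{equation}\label{cov}
E^\Po(y,y')=J(y,y')^{\mathsf T}E^\Qo(\varphi y,\varphi y').
\end{equation}
For one mutation $t\mapsto At^{\pm1}B$, the matrix $J$ differs from the identity in one row. The diagonal entry of that row is $A(y)B(y')$ or $-A(y)t^{-1}(t')^{-1}B(y')$, according to the sign of the exponent. Write $[y]=\prod_vy_v$. Multiplying over all the mutations in $\varphi$, we find expressions $a,b$ with
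\[|\det J(y,y')|=a(y)b(y'),\qquad a(y)b(y)=[\varphi y]/[y].\]
Also, each mutation has Jacobian $\pm1$ in logarithmic coordinates.

The matrix $(\partial E^\Po_v/\partial\log y'_w)$ is triangular with diagonal entries $1/(x_vy'_v)$. Differentiate \eqref{cov} in $\log y'$ at $y'=\rho y$, where $E^\Qo$ vanishes, and take determinants:
\[\frac1{D_\Po(y)[y']}=\frac{a(y)b(y')}{D_\Qo(\varphi y)[\varphi y']}=\frac{a(y)}{a(y')}\cdot\frac1{D_\Qo(\varphi y)[y']}.\]

(c) A tropical mutation is a piecewise-linear bijection preserving integer points. The set $\PP(\Po)$ consists of the integer points where the tropicalization of $W_\Po$ is at most $0$. Now tropicalize (a) and (b), use \eqref{up}, and note that the right side of (b) telescopes along an orbit.
\end{proof}

The same argument matches the rowmotion orbits of the two order polytopes. It preserves the averages of $\dd$ along them, since the tropicalization of $a$ is bounded there.

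\section{Shifts}\label{sec:shift}
The constructions of this section are noncommutative forms of the chain shifting of \cite{JL}, which is proved there by duality of plane trees. For rectangles, they amount to the conversion lemma of \cite{GR}.

\subsection{The Shift of a Bounded Poset}
Let $M$ be a finite poset with least element $0_M$ and greatest element $1_M$. For $y\in\Pi^M$, put
\[x_v=y_v\Big(\sum_{u\lessdot v}y_u\Big)^{-1}\quad(v\ne0_M),\qquad z_u=\Big(\sum_{v\gtrdot u}y_v^{-1}\Big)^{-1}y_u^{-1}\quad(u\neq1_M).\]
Both are unchanged when all the $y_v$ are multiplied on the right by one element. We call $x\mapsto z$ the \emph{shift} of $M$.

The shift is a composite of mutations. Indeed, we may pass from $x$ to $y$ with $y_{0_M}=1$, multiply the labels on the right by $y_{1_M}^{-1}$ so that $y_{0_M}$ takes the place of $y_{1_M}$ as a variable, and then pass to $z$ from bottom to top. Moreover,
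\[\sum_vx_v^{-1}=\sum_{u\lessdot v}y_uy_v^{-1}=\sum_uz_u^{-1}.\]
Consequently, $Z\sim Z'$ whenever $Z'$ results from rewriting $Z$ in terms of a shift of some of its variables.

By induction, the total $x$-weight of the paths from atoms to $1_M$ is $y_{1_M}y_{0_M}^{-1}$. So is the total $z$-weight of the paths from $0_M$ to coatoms. Thus
\begin{equation}\label{total}
\sum_{\gamma:\,\text{atom}\to1_M}x(\gamma)=\sum_{\gamma:\,0_M\to\text{coatom}}z(\gamma).
\end{equation}

\subsection{Arrows}
Suppose that $M$ is graded, that each element has at most two lower and two upper covers, and that any two lower or two upper covers of an element are the middle elements of a unique \emph{diamond} $b\lessdot l,r\lessdot t$. For each diamond,
\[(y_l+y_r)^{-1}y_r=(1+y_r^{-1}y_l)^{-1}=y_l^{-1}(y_l^{-1}+y_r^{-1})^{-1}.\]
Give this weight to the choice of arrows $t\downarrow r$ and $b\uparrow l$. Give the weight with $l$ and $r$ exchanged to the choice $t\downarrow l$ and $b\uparrow r$. The two weights add to $1$. An element with only one lower or upper cover always points to it.

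A \emph{configuration} makes a choice in every diamond. Its weight is the product of the chosen weights in a fixed order, with higher diamonds to the left. Write $\Pr$ for the total weight of a set of configurations. Following arrows gives a path $\delta_v$ down from $v$ and a path $\upsilon_u$ up from $u$.

Let $\gamma$ be a path from $u$ to $v$. Summing over a diamond that $\gamma$ does not constrain replaces its factor by $1$. So the definitions of $x$ and $z$ give
\begin{equation}\label{prob}
\begin{aligned}
x(\gamma)&=y_v\Pr(\gamma\subseteq\delta_v)\,y_{u^-}^{-1}&&\text{if $u$ has a unique lower cover $u^-$},\\
z(\gamma)&=y_{v^+}\Pr(\gamma\subseteq\upsilon_u)\,y_u^{-1}&&\text{if $v$ has a unique upper cover $v^+$}.
\end{aligned}
\end{equation}
Identities between path sums therefore reduce to equalities between sets of configurations.

\subsection{Shifted Shapes}
For $2\le p\le q$, let $M_{p,q}=\{(i,j):1\le i\le p,\ i\le j\le q\}$, drawn with $i$ indexing rows. The cells $(i,i)$ form the \emph{wall}. Write $x[u\to v]$ for the total weight of the paths from $u$ to $v$. A superscript $+$ or $-$ restricts the sum to paths that meet or avoid the wall.

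\begin{lemma}\label{shift}
For $2\le i\le p$ and $2\le j\le q$, the shift of $M_{p,q}$ satisfies
\begin{align}
x^+[(1,j)\to(i,q)]&=z^+[(1,j-1)\to(i-1,q)],\label{s1}\\
x^-[(1,j)\to(p,q)]&=z[(1,j-1)\to(p,q-1)]&&\text{if }p<q,\label{s2}\\
x[(2,2)\to(i,q)]&=z^-[(1,2)\to(i-1,q)]&&\text{if }q\geq3.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
The rank of a cell is the sum of its coordinates. For $j+1\le n\le i+q$, let $\alpha_n$ be the cell of rank $n$ on $\delta_{(i,q)}$, and let $\beta_n$ be the cell of rank $n-1$ on $\upsilon_{(1,j-1)}$. Call $n$ \emph{good} if the column of $\alpha_n$ is strictly greater than that of $\beta_n$. Then:
\begin{itemize}
\item $j+1$ is good if and only if $\alpha_{j+1}=(1,j)$;
\item $i+q$ is bad if and only if $\beta_{i+q}=(i-1,q)$;
\item $n$ is bad if $\alpha_n$ is on the wall, and good if $\beta_n$ is on the wall.
\end{itemize}

We compare $n$ with $n+1$. If the column of $\alpha_{n+1}$ exceeds that of $\beta_n$ by at least two, both are good. If it does not exceed it, both are bad. Otherwise $\alpha_{n+1}=\beta_n+(1,1)$. If these cells span a diamond, then its two arrows are both vertical, making both indices good, or both horizontal, making both bad. If they do not, then both cells are on the wall, $n$ is good, and $n+1$ is bad.

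There are thus three possibilities: all indices are good, all are bad, or they change once from good to bad. The $\alpha_n$ avoid the wall in the first case, the $\beta_n$ avoid it in the second, and both meet it in the third.

By \eqref{prob}, both sides of \eqref{s1} equal $y_{(i,q)}\Pr(\text{third case})\,y_{(1,j-1)}^{-1}$. Similarly, both sides of \eqref{s2} describe the first case with $i=p$, and both sides of \eqref{s3} describe the second case with $j=3$.
\end{proof}

When $p=2$, the cell $(1,1)$ contributes only the equality $x_{12}=z_{11}$. Deleting it, we obtain from \eqref{s2} and \eqref{s3} two shifts of rectangles, which we record with neutral names. For $2\times2$, three variables $(x_1,x_2,x_3)$ are replaced by $(z_1,z_2,z_3)$ with
\begin{equation}\label{r2}
x_3x_1=z_1z_3,\qquad x_3x_2=z_2z_3.
\end{equation}
For $2\times3$, five variables are replaced by five, with
\begin{equation}\label{r3}
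x_5(x_4+x_2)x_1=z_5(z_2+z_4)z_1,\qquad x_5x_2=z_5z_2,\qquad x_5x_4x_3=z_3z_2z_1.
\end{equation}

\section{Applications: Doppelg\"angers}\label{sec:app}

\subsection{(O): Cores and Duals}
A poset is \emph{ranked} if some integer-valued function increases by one along each cover. Every skew shape $\vv/\uu$ is ranked.

\begin{proposition}\label{O}
Posets of equal size with isomorphic cores are equivalent. A ranked poset is equivalent to its dual.
\end{proposition}

\begin{proof}
For any poset $A$, identity \eqref{total} with $M=\widehat A$ reads $x_{\hat1}Z_A(x)=Z_A(z)z_{\hat0}$. This moves a one-element ordinal summand past the summand $A$. Repeating it proves the first claim.

For the second, call the term of an edge $u\lessdot v$ \emph{plain} if it is $y_uy_v^{-1}$, and \emph{reversed} if it is $y_v^{-1}y_u$. The two agree for edges at $\hat0$ or $\hat1$. Suppose that the edges below $v$ are plain and those above $v$ are reversed. Put $S=\sum_{u\lessdot v}y_u$ and $S'=\sum_{w\gtrdot v}y_w^{-1}$. The mutation $\tilde y_v=Sy_v^{-1}(S')^{-1}$ gives
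\[Sy_v^{-1}+S'y_v=\tilde y_vS'+\tilde y_v^{-1}S.\]
The edges below $v$ are now reversed and those above are plain.

Let the ranks be $0,\dots,h$. Mutating at the elements of ranks $h,h-1,\dots,k$, in that order, reverses the edges between ranks $k-1$ and $k$ and leaves all higher edges plain. Do this for $k=1,\dots,h$ in turn. All edges are then reversed, and the substitution $y_v\mapsto\tau y_v^{-1}$ gives the potential of the dual poset.
\end{proof}

\subsection{(B): Truncated Rectangles and Shifted Shapes}
For $m=p$, the intermediate shapes below are those of \cite{JL}.

\begin{proposition}\label{B}
If $m\le p$ and $p+m-1\le N$, then $R_{p,m,N}\approx T_{p,m,N}$.
\end{proposition}

\begin{proof}
For $1\le k\le m$, put $q_k=N-m+k$ and
\begin{align*}
I_k={}&\{(i,j):1\le i\le p,\ \max(i,k)\le j\le q_k\}\\
&\cup\{(i,j):i\ge k,\ q_k<j\le N,\ i+j\le p+q_k\}.
\end{align*}
Let $Z_k$ be the total weight of the paths in $I_k$ from $(1,k)$ to a cell of rank $p+q_k$, where a path must meet the wall unless it ends at $(p,q_k)$. Then $Z_m=Z_{R_{p,m,N}}$. Since $(1,1)$ is on the wall, $Z_1=Z_{T_{p,m,N}}$. It suffices to show that $Z_k\sim Z_{k-1}$ for $k\ge2$.

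Let $M=\{(i,j):k-1\le i\le p,\ i\le j\le q_k\}$. This is a translate of a shape in Lemma~\ref{shift}, with $p<q_k$, and $I_k\cap M=M\setminus\{0_M\}$. Apply the shift of $M$. Move the variables in the rows above $M$ one step left, and those in the columns to the right of $M$ one step up. The variables now occupy $I_{k-1}$.

A path counted by $Z_k$ first meets $M$ at some $(k-1,j)$ and last meets it at some $(i,q_k)$, with $i,j\ge k$. All its wall cells lie in $M$. Fix the parts of the path outside $M$, and sum over the part inside.

If $i<p$, then \eqref{s1} replaces this sum by the wall-meeting paths from $(k-1,j-1)$ to $(i-1,q_k)$. If $i=p$, then \eqref{s1} and \eqref{s2} replace it by all paths from $(k-1,j-1)$ to $(p,q_{k-1})$, together with the wall-meeting paths from $(k-1,j-1)$ to $(p-1,q_k)$. Reattaching the moved outer parts gives each path counted by $Z_{k-1}$ exactly once.
\end{proof}

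\subsection{(H)}
\begin{proposition}\label{H}
$R_{5,1,5}\approx H$.
\end{proposition}

\begin{proof}
We use five shifts, and abbreviate the cell $(i,j)$ to $ij$. With $t=x_{55}$, we have $Z_{R_{5,1,5}}=tFx_{12}x_{11}$, where
\[F=x[23\to45](x_{22}+x_{13})+x[24\to45]x_{14}x_{13}+x[25\to45]x_{15}x_{14}x_{13}.\]
The original variables $x_{11}$ and $x_{12}$ are never changed, and we set them aside.

\emph{Step 1.} Rename $x_{22}$ as $u$. The cells in rows $2$--$4$ and columns $3$--$5$ form a translate of $M_{3,4}$ without its least element. Shift them. By \eqref{s1} and \eqref{s2},
\[x[(2,j)\to45]=z[(2,j-1)\to44]+z^+[(2,j-1)\to35].\]
Put $d_1=z_{25}$ and $k=z_{35}$, and move $x_{13},x_{14},x_{15}$ to the cells $12,13,14$. With the remaining $z$-variables, these fill $M_{4,4}\setminus\{11\}$. Calling the variables in these cells $x$ again, we have
\[F=\sum_{i=2}^4\kappa_i\big(x^+[12\to(i,4)]+x[22\to(i,4)]\,u\big),\qquad(\kappa_2,\kappa_3,\kappa_4)=(kd_1,k,1).\]

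\emph{Step 2.} Shift $M_{4,4}$. By \eqref{s1} and \eqref{s3},
\[F=\sum_{i=2}^4\kappa_i\big(z[11\to(i-1,4)]+z^-[12\to(i-1,4)]\,u\big).\]

\emph{Step 3.} The variables $u,z_{11},z_{12}$ occur only in the products $z_{12}u$ and $z_{12}z_{11}$. Use \eqref{r2} to replace these by $a_1s$ and $a_2s$. Rename $z_{13},z_{22},z_{14},z_{23},z_{24},z_{33},z_{34}$ as $b_1,b_2,c_1,c_2,g,h,l$, and put
\[C_1=c_1b_1(a_1+a_2),\quad C_2=c_2b_1(a_1+a_2)+c_2b_2a_2,\quad C_3=c_2(b_1+b_2)a_2.\]
Then
\[tF=\big(t(l+k)g\,(C_1+C_2)+tk\,d_1C_1+tlh\,C_3\big)s.\]

\emph{Step 4.} Apply \eqref{r3} to $(g,k,h,l,t)$, and call the new variables $(d_2,e_2,e_1,e_3,r)$. We obtain
\[tF=\big(rG+e_1\,e_2d_2C_3\big)s,\qquad G=(e_2+e_3)d_2(C_1+C_2)+e_2d_1C_1.\]

\emph{Step 5.} Let $M$ be $H\setminus\{t_1,t_2,t_3,e_1\}$ with a greatest element $r$ adjoined. Shift $M$, keeping the names of its elements for the new variables. By \eqref{total}, $rG$ becomes $Gt_4$. We claim that $e_2d_2C_3$ becomes $d_1C_1t_4$.

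By \eqref{prob}, we must show that $\delta_{e_2}$ passes through $d_2$, $c_2$, and $a_2$ exactly when $\upsilon_{t_4}$ passes through $d_1$. The diamonds of $M$ give
\begin{align*}
e_2\downarrow d_2&\iff c_1\uparrow d_1,& d_2\downarrow c_2&\iff b_1\uparrow c_1,\\
c_2\downarrow b_1&\iff a_2\uparrow b_2,& b_1\downarrow a_1&\iff t_4\uparrow a_2.
\end{align*}
The second line says that $\delta_{c_2}$ misses $a_2$ exactly when $\upsilon_{t_4}$ misses $b_1$. Together with the first line, this proves the claim.

The result is $(G+e_1d_1C_1)\,t_4\,s\,x_{12}x_{11}$. This is $Z_H$, with $s,x_{12},x_{11}$ in the roles of $t_3,t_2,t_1$.
\end{proof}

\section{Classification of Minuscule Pairs}\label{sec:class}
We now prove Theorem~\ref{class}. With Theorem~\ref{frame} and Section~\ref{sec:app}, it yields parts (1) and (2) of Theorem~\ref{main}.

\begin{lemma}\label{small}
Doppelg\"angers with $e\in\{1,2,3,5,7\}$ satisfy \textup{(O)}.
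\end{lemma}

\begin{proof}
The number $e$ is multiplicative over ordinal sums, so the core $A$ of either poset is empty or ordinally indecomposable. Suppose $A$ contains three pairwise incomparable elements. Either there are no others and $e=6$, or a fourth element is incomparable to one of the three and $e\ge8$. So $A$ is a union of two chains.

The incomparable pairs of $A$ then form a connected skew diagram that determines $A$, and $e$ counts the lattice paths through this diagram. The diagrams with at most seven paths are single rows or columns, the $2\times2$ square with $e=6$, and the hooks of three or four cells with $e=5$ or $7$. We have $|A|-\hgt(A)=1$ for a row or column, and $|A|-\hgt(A)=2$ for these hooks. Transposing the diagram fixes $A$, and rotating it dualizes $A$. Hence $e$ and $|A|-\hgt(A)$ determine $A$ up to duality.
\end{proof}

\subsection{Classical Types}
For projective spaces and quadrics, $e\le2$ and Lemma~\ref{small} applies. For Grassmannians, the defining condition is $s_{\vv/\uu}=s_\w$. This holds only if $\vv/\uu$ is a translate of $\w$ or of its rotation \cite{vW}, which gives (O).

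For maximal orthogonal Grassmannians, the condition is the equality $Q_{\vv/\uu}=Q_\w$ of Schur $Q$-functions \cite{Pra}. By H.~Salmasian's theorem \cite{Sal} (see also \cite{Sch}), a shifted skew shape without empty rows or columns has $Q$-function equal to some $Q_\nu$ exactly when it is of one of these kinds:
\begin{itemize}
\item a straight shifted shape;
\item a shifted staircase with a straight shape removed;
\item $(N,N-1,\dots,N-p+1)/(m-1,\dots,1)=R_{p,m,N}$.
\end{itemize}
Moreover, $\nu_k$ is then the number of diagonals $j-i=\text{const}$ that contain at least $k$ cells of the shape.

Reflection in an antidiagonal dualizes a shape and preserves the multiset of its diagonal lengths. It turns the second kind into the first, so both give (O). In the third kind, we may reflect so that $p+m-1\le N$. Counting diagonals gives $\nu_k=N-k+1-\max(0,k-p+m-1)$ for $1\le k\le p$. These are the row lengths of $T_{p,m,N}$, so we have (B), and every pair in (B) occurs.

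\subsection{Exceptional Types}
Write $\id{\cdots}$ for the ideal generated by the listed elements. The minuscule poset $\Lambda_7$ of type $E_7$ is $H$ glued along $e_1,e_2,e_3$ to an upside-down copy of $H$, whose other elements we prime. It has $27$ elements in $17$ ranks. The poset $\Lambda_6$ of type $E_6$ is $\id{b_2'}\setminus\{t_1\}$, and it is also isomorphic to $\Lambda_7\setminus(\id{e_1}\cup\{t_1'\})$.

The ideals of $\Lambda_7$ with at most nine elements have $e\in\{1,2,3,5,7\}$. The next values are as follows.
\[\begin{array}{c|lll}
\text{size}&\multicolumn{3}{c}{\text{ideal}:e}\\\hline
10&\id{c_1,c_2}:12&\id{b_2,d_1}:9&\id{e_1}:2\\
11&\id{d_2}:12&\id{c_2,d_1}:21&\id{b_2,e_1}:11\\
12&\id{e_3}:12&\id{d_1,d_2}:33&\id{c_2,e_1}:32\\
13&\id{d_1,e_3}:45&\id{e_2}:33&\id{d_2,e_1}:65
\end{array}\]
In this table, ideals with equal $e$ have the same core.

Let $(\Po,\Qo)=(\vv/\uu,\w)$ be a minuscule pair of size $n$. Suppose first that $\uu$ lies in the chain of $t_i$ at the bottom of the poset. By Chevalley's formula, $[X_\uu]$ is a power of the hyperplane class, so $c^\vv_{\uu,\mathsf x}=e(\vv/\mathsf x)$ for each ideal $\mathsf x\subseteq\vv$ of size $n$. There is therefore just one way to remove $|\uu|$ maximal elements successively from $\vv$. Thus $\vv$ is $\Qo$ with a chain on top, and also $\Po$ with a chain below, which gives (O). The same applies to $\check\vv$ in place of $\uu$.

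In type $E_6$ we may now assume $|\uu|,|\check\vv|\ge4$. Then $n\le8$, and Lemma~\ref{small} applies. In type $E_7$ we may assume $|\uu|,|\check\vv|\ge5$ and, by the same lemma, $n\ge10$. So $|\uu|+|\check\vv|\le17$.

Let $\mathsf x$ be an ideal with $5\le|\mathsf x|\le12$ that contains the first $r$ ranks but not the next. Define $o(\mathsf x)=|\mathsf x|-(2r-4)$, the number of its elements above rank $r$. By inspection, $o\ge3$ only for $\id{d_1}$, $\id{b_2,e_1}$, and $\id{e_1}$, where $o=3,3,4$. The ideals with $o=2$ and at most eight elements are $\id{b_2}$ and $\id{c_1}$, of sizes $6$ and $8$.

A chain in $\Po$ avoids the ranks contained in $\uu$ or in $\Lambda_7\setminus\vv$. Since $n=27-|\uu|-|\check\vv|$, this gives
\[2\hgt(\Po)-n\le o(\uu)+o(\check\vv)-1.\]
On the other hand, if $\Qo_i$ is the set of elements of $\Qo$ of rank $i$, then
\[2\hgt(\Qo)-n=\sum_{i\le\hgt(\Qo)}(2-|\Qo_i|).\]
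This sum is at least $4$ unless $\Qo\supseteq H$, in which case it is at least $3$. If it equals $4$ and $n\le12$, then $\Qo$ is a union of ranks and so is graded. The left sides of the two displays are equal, and by symmetry we may assume $o(\uu)\ge o(\check\vv)$.

\emph{Case 1: $o(\uu)\le2$.} Then $o(\uu)=o(\check\vv)=2$ and $\Qo\supseteq H$, so $n\ge15$. This forces $\uu=\check\vv=\id{b_2}$ and $\Qo=H$. The poset $\Po$ is then the shifted staircase, and we have (H). This pair occurs by \cite{HPPW}.

\emph{Case 2: $\uu=\id{d_1}$.} Here $n\le13$ and $|\check\vv|\le8$. So $\check\vv$ is $\id{b_2}$ or $\id{c_1}$, $n$ is $12$ or $10$, and the sum above equals $4$. Thus $\Qo$ is graded. But $\Po$ is not, since its minimal elements $b_2$ and $e_1$ lie below $d_1'$ at different distances. This case does not occur.

\emph{Case 3: $\uu=\id{e_1}$ or $\id{b_2,e_1}$.} Then $n\le12$ or $n\le11$, respectively. By the two descriptions of $\Lambda_6$, the poset $\Po$ is isomorphic to an ideal of $\Lambda_7$ with $t_1$, or $t_1$ and $t_2$, deleted. That ideal and $\Qo$ both appear in the table and have the same $e$. So (O) holds. \qed

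\section{Down-Degrees}\label{sec:ddeg}
We prove Theorem~\ref{main}(3) without using the classification. The basis in Lemma~\ref{basis} is of the kind studied in \cite{FFL,BD}, and the final step uses the tangent space criterion of \cite{Bel,PS}.

For a poset $S$, let $\mathcal C_\ell(S)$ be the set of $x\in\mathbb Z_{\ge0}^S$ whose sum along each chain is at most $\ell$. R.~Stanley's transfer map $x_v=T(v)-\max_{u\lessdot v}T(u)$ is a bijection $\PP(S)\to\mathcal C_\ell(S)$ \cite{Sta}. By \eqref{up},
\[f_S(q):=\sum_{T\in\PP(S)}q^{\dd(T)}=\sum_{x\in\mathcal C_\ell(S)}q^{|x|}.\]
In particular, $f_S$ is unchanged by duality. Each $x$ is a sum of indicator vectors of $\ell$ antichains, namely the sets of minimal elements of $\{T\ge i\}$ for $1\le i\le\ell$.

We may take the group $\mathsf G$ to be simply laced, with roots of squared length $2$. Let $\omega$ be the minuscule weight, $\mathsf L$ the Levi subgroup, and $\Lambda=\{\beta\in\Phi^+:\langle\omega,\beta\rangle=1\}$. Inner products between elements of $\Lambda$ are nonnegative. The exponential map identifies the abelian Lie algebra $\nn=\bigoplus_{\beta\in\Lambda}\mathbb CF_\beta$, spanned by the root vectors of weights $-\beta$, with the big cell of the flag variety. For $S\subseteq\Lambda$, let $\nn_S$ be the span of the $F_\beta$ with $\beta\in S$.

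For $\xi=\sum\xi_\beta F_\beta$, expand $\exp(\xi)v_\omega=\sum_\mu p_\mu(\xi)v_\mu$ in a weight basis of $V(\omega)$. We have $F_\beta v_\mu\ne0$ exactly when $\langle\mu,\beta\rangle=1$. Hence the monomials of $p_\mu$ are precisely the $\xi^B=\prod_{\beta\in B}\xi_\beta$, where $B\subseteq\Lambda$ is a set of pairwise orthogonal roots with sum $\omega-\mu$. In particular, $p_\mu$ is homogeneous, of degree the coefficient in $\omega-\mu$ of the simple root in $\Lambda$.

Let $\mathcal F$ be the span of the products of $\ell$ of the $p_\mu$. It is graded and $\mathsf L$-stable. It consists of matrix coefficients of $V(\ell\omega)$, so $\dim\mathcal F\le\dim V(\ell\omega)=|\PP(\Lambda)|$ by \cite{Pro84}.

\begin{lemma}\label{basis}
For a skew shape $S\subseteq\Lambda$, the restriction of $\mathcal F$ to $\nn_S$ has Hilbert series $f_S(q)$.
\end{lemma}

\begin{proof}
Define the \emph{cost} of $\xi_\beta$ to be the square of the height of $\beta$, and extend additively to monomials.

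Suppose that an orthogonal set $B$ contains roots $\beta<\gamma$. Write $\gamma-\beta$ as a sum of as few positive roots of $\mathsf L$ as possible. Their inner products are nonnegative by minimality, and $\gamma-\beta$ has squared length $4$. So $\gamma-\beta=\alpha_1+\alpha_2$ with $\alpha_1\perp\alpha_2$. Since $\langle\gamma-\beta,\alpha_i\rangle=2$, we have $\langle\beta,\alpha_i\rangle=-1$.

Therefore $\beta+\alpha_1$ and $\beta+\alpha_2$ are orthogonal roots strictly between $\beta$ and $\gamma$, with sum $\beta+\gamma$. Both are orthogonal to the rest of $B$, because inner products in $\Lambda$ are nonnegative. Exchanging $\beta,\gamma$ for these two roots lowers the cost. If $B\subseteq S$, the new set also lies in $S$.

Repeating this, we reach an antichain with the same sum as $B$. Every antichain is an orthogonal set, since non-orthogonal roots of $\Lambda$ differ by a root. There are as many antichains as weights of $V(\omega)$, so each weight $\mu$ has exactly one antichain $A_\mu$ with sum $\omega-\mu$. We conclude that $\xi^{A_\mu}$ is the unique cheapest monomial of $p_\mu$, and that $p_\mu$ vanishes on $\nn_S$ unless $A_\mu\subseteq S$.

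For $x\in\mathcal C_\ell(\Lambda)$, write $x$ as a sum of $\ell$ antichains, and let $p_x$ be the product of the corresponding $p_\mu$. Its unique cheapest monomial is $\xi^x$. The $p_x$ are thus independent, and they form a basis of $\mathcal F$ by the dimension bound. On $\nn_S$, those with $x\notin\mathcal C_\ell(S)$ vanish. The others keep their cheapest monomials and remain independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\Po=\vv/\uu$ and $\Qo=\w$. By Borel's fixed point theorem, the closure of the $\mathsf L$-orbit of $\nn_\Po$ in the Grassmannian of $\nn$ contains a subspace stable under the standard Borel subgroup of $\mathsf L$. Such a subspace is $\nn_{\mathsf x}$ for an order ideal $\mathsf x$. The rank of the restriction of each graded piece of $\mathcal F$ to a subspace is $\mathsf L$-invariant and lower semicontinuous. So Lemma~\ref{basis} gives $f_{\mathsf x}\le f_\Po$ coefficientwise.

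We show that $\mathsf x=\w$. For any ideal $\mathsf y$, translate $X^{\mathsf y}$ and $X_{\mathsf y}$ by the inverse of the corresponding Weyl group element. They then meet the big cell in $\nn_{\mathsf y}$ and $\nn_{\Lambda\setminus\mathsf y}$, respectively. Being complementary to $\nn_{\Lambda\setminus\mathsf x}$ is an open condition, so $g\nn_\Po\oplus\nn_{\Lambda\setminus\mathsf x}=\nn$ for some $g\in\mathsf L$. Hence suitable translates of $X^\vv$, $X_\uu$, and $X_{\mathsf x}$ meet the big cell in
\[g\nn_\vv,\qquad g\nn_{\Lambda\setminus\uu},\qquad\nn_{\Lambda\setminus\mathsf x}.\]
These subspaces intersect transversally in the single point $0$. A transversal intersection survives small perturbations, so $c^\vv_{\uu,\mathsf x}>0$. For a minuscule pair, this forces $\mathsf x=\w$.

Thus $f_\Qo\le f_\Po$ coefficientwise. Since $\Po$ and $\Qo$ are doppelg\"angers, $f_\Qo(1)=f_\Po(1)$, and so $f_\Qo=f_\Po$.
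\end{proof}

\section{Consequences}\label{sec:conseq}
A \emph{set-valued plane partition} of height $\ell$ assigns a nonempty set $S(v)\subseteq\{0,\dots,\ell\}$ to each $v$, with $\max S(u)\le\min S(v)$ whenever $u<v$. Its \emph{excess} is $\sum_v(|S(v)|-1)$.

\begin{corollary}
The posets of a minuscule pair have equally many set-valued plane partitions of each height and excess.
\end{corollary}

\begin{proof}
Those with $\min S(v)=T(v)$ for all $v$ have excess generating function $(1+q)^{\dd(T)}$. Apply Theorem~\ref{main}(3).
\end{proof}

For the rest of this section, $\mathcal T$ is the shifted trapezoid $T_{k,k,n-1}$ or its dual, with $2k\le n$. A poset has \emph{coincidental down-degree expectations} (CDE) if the expected number of lower covers of an element is the same for the uniform distribution and for the distribution proportional to the number of maximal chains through the element. The first assertion below is the remaining part of \cite[Conjecture 4.46]{Hop}. The last was conjectured by V.~Reiner, B.~Tenner, and A.~Yong \cite{RTY}.

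\begin{corollary}
For $y\in\mathbb R_{>0}^{\mathcal T}$, we have $\prod_{i=0}^{n-1}D_{\mathcal T}(\rho^iy)=\tau^{k(n-k)}$. The mean of $\dd$ on each rowmotion orbit of $\PP(\mathcal T)$ is $\ell k(n-k)/n$. The lattice of order ideals of $\mathcal T$ is CDE.
\end{corollary}

\begin{proof}
On the rectangle, $\rho^n$ is the identity \cite{GR} and the product formula holds \cite[\S4]{Hop}. Parts (a) and (b) of Theorem~\ref{frame} carry both facts to $\mathcal T$. Tropicalizing gives the orbit means.

Now choose $T\in\PP(\mathcal T)$ and $i\in\{0,\dots,\ell-1\}$ uniformly. The ideal $\{T\le i\}$ has $k(n-k)/n$ maximal elements on average, for every $\ell$. For $\ell=1$, this ideal is uniformly distributed. As $\ell\to\infty$, it becomes a uniformly chosen initial segment of a uniformly chosen linear extension, which is the second distribution.
\end{proof}

D.~Grinberg and T.~Roby allow arbitrary values $y_{\hat0}=a$ and $y_{\hat1}=b$ in \eqref{row}. They conjecture the following formula over every ring \cite[Conjecture 13.8]{GR}.

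\begin{corollary}\label{GRcor}
Over a division ring of characteristic zero, $(\rho^ny)_v=ab^{-1}y_va^{-1}b$ for all $v\in\mathcal T$, whenever $a,b\ne0$ and $\rho^ny$ is defined.
\end{corollary}

\begin{proof}
Work first in a cone containing $a$ and $b$. If $a=b=1$, the formula holds for the rectangle by the main theorem of \cite{GR}, and so for $\mathcal T$ by Theorem~\ref{frame}(a).

In general, let $r(v)\in\{0,\dots,n\}$ be the rank of $v$ in $\widehat{\mathcal T}$. Choose $c_t$ in the cone, for $t\in\mathbb Z$, with $c_{t+n}=c_tba^{-1}$, and put $d_t=a^{-1}c_t^{-1}$. Substitution in \eqref{row} shows that $\tilde y_v(t)=c_{t-r(v)}(\rho^ty)_v\,d_t$ is again a rowmotion trajectory, now with both boundary values equal to $1$. Since $d_{t+n}=b^{-1}ad_t$, the equality $\tilde y(n)=\tilde y(0)$ is the desired formula.

The free field over $\mathbb Q$ on $a$, $b$, and the $y_v$ embeds in an ordered Malcev--Neumann division ring in which these generators are positive \cite{Lew}. So the formula holds in the free field. It therefore holds in every division ring of characteristic zero, wherever it is defined \cite[Chapter 7]{Coh}.
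\end{proof}

\section{Future Work}\label{sec:future}
Our changes of variables invert sums that rowmotion on $\mathcal T$ does not need. For this reason, Corollary~\ref{GRcor} falls short of the conjecture for general rings.

\begin{problem}
Prove Corollary~\ref{GRcor} over an arbitrary ring.
\end{problem}

Theorem~\ref{frame} and Section~\ref{sec:ddeg} are independent of type, but we constructed the equivalences case by case.

\begin{problem}
Construct an equivalence $W_\Po\to W_\Qo$ directly from the degeneration of $\nn_\Po$ to $\nn_\Qo$. Find a combinatorial bijection proving Theorem~\ref{main}(3).
\end{problem}

\end{document}
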